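\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\vw}{{\overline w}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\comp}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Optimal Constant-Composition Codes of Distance $2w-1$ at Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vw$ be a composition with total weight $w$ and largest component $w_1$, and let $\lambda=\lceil w/w_1\rceil$. Chee and Zhang gave a lower bound on the length $N_{ccc}(\vw)$ from which codes of composition $\vw$ and distance $2w-1$ meet the Johnson bound, and showed it to be tight for $\lambda\le3$ with some possible exceptions. We determine the maximum size of such a code at \emph{every} length whenever $\lambda\le3$ or $w\ge\lambda^C$, where $C$ is an absolute constant. This covers all quaternary codes, and all but finitely many compositions over each fixed alphabet. In particular, the Chee--Zhang bound is tight in all their exceptional cases, and whenever $w_1\ge w^{1-c}$ for an absolute constant $c>0$. It is not tight for all compositions.
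\end{abstract}

\section{Introduction}

Constant-composition codes are used in powerline communication, frequency hopping and DNA coding, and finding the largest such code is closely tied to design theory \cite{CCD}. This paper concerns the distance at which the largest size first becomes linear in the length.

We write $[n]=\{1,\dots,n\}$, and logarithms are to base two. A vector in $\mathbb Z_q^n$ has \emph{composition} $\vw=\comp{w_1,\dots,w_{q-1}}$ if each nonzero symbol $i$ occurs in it $w_i$ times. We assume that $q\ge3$ and $w_1\ge\dots\ge w_{q-1}\ge1$, and put $w=\sum_iw_i$. An \emph{$(n,d,\vw)_q$-code} is a set of such vectors at pairwise Hamming distance at least $d$. Its largest possible size is $A_q(n,d,\vw)$.

For $d=2w-1$ the Johnson bound reads $A_q(n,2w-1,\vw)\le\lfloor n/w_1\rfloor$. Svanstr\"om, \"Osterg{\aa}rd and Bogdanova \cite{SOB} found $A_3(n,2w-1,\vw)$ for all $n$. For general $q$, Chee, Dau, Ling and Ling \cite{CDLL} proved that the Johnson bound is attained for all $n\ge4w_1(w-1)^2+1$.

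\subsection{Problem Status and Contribution}

Let $N_{ccc}(\vw)$ be the least $n_0$ such that the Johnson bound is attained for all $n\ge n_0$. Put
\[
\lambda=\lceil w/w_1\rceil,\qquad s=\lambda w_1-w,\qquad \mu=\lambda(\lambda-1)w_1-2(\lambda-1)s .
\]
Chee and Zhang \cite{CZ} proved that
\begin{equation}\label{cz}
N_{ccc}(\vw)\ge(\mu+1)w_1-\lfloor 2s/\lambda\rfloor .
\end{equation}
Their main theorem gives equality for $3w_1\ge w$, except possibly for refinements of $\comp{4,4,2}$, $\comp{4,3,3}$, $\comp{5,5,3}$ and $\comp{5,4,4}$. It does not treat tightness for $\lambda\ge4$, or the size of optimal codes shorter than $N_{ccc}(\vw)$.

We address both questions. Let $n^*(M,\vw)$ be the least length of a code with $M$ words, composition $\vw$ and distance $2w-1$, so that
\begin{equation}\label{inv}
A_q(n,2w-1,\vw)=\max\{M:n^*(M,\vw)\le n\}\qquad(n\ge w).
\end{equation}
For $M\ge1$ define
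\[
k=\max\Bigl\{1,\Bigl\lceil\frac{M-1}{w}\Bigr\rceil\Bigr\},\qquad
f(M)=\Bigl\lceil\frac{M(2kw-M+1)}{k(k+1)}\Bigr\rceil+\varepsilon ,
\]
where $\varepsilon=1$ if $M=kw+1$ and $k+1$ divides $w^2-w-1$, and $\varepsilon=0$ otherwise.

\begin{mtheorem}\label{main}
There is an absolute constant $C$ for which the following holds. Given $\vw$ and $M$, let $\kappa=\min\{\lambda,k+1\}$. If $\kappa\le3$ or $w\ge\kappa^C$, then
\[
n^*(M,\vw)=\begin{cases}f(M),&M\le\mu,\\ Mw_1,&M>\mu.\end{cases}
\]
Consequently, if $\lambda\le3$ or $w\ge\lambda^C$, then \eqref{inv} gives $A_q(n,2w-1,\vw)$ for every $n$, and
\[
N_{ccc}(\vw)=(\mu+1)w_1-\lfloor 2s/\lambda\rfloor .
\]
\end{mtheorem}

The last hypothesis holds whenever $w_1\ge w^{1-1/(2C)}$. Since $\lambda\le q-1$, it also holds for all but finitely many compositions over each alphabet. The four open values in \cite{CZ} are $67$, $67$, $114$ and $114$, in the order listed. Some hypothesis is necessary, as Section~\ref{concl} explains.

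Without $\varepsilon$, the bound $f(M)$ is the second Johnson bound \cite{J}. For the supports alone, Burgess, Danziger, Horsley and Javed \cite{BDHJ} showed that it is attained in the range corresponding to $k=1$. For larger $k$ we need packings with two block sizes and a prescribed number of blocks of each size through each point. Related results for fixed block sizes are due to Bowditch and Dukes \cite{BD}, and to Allsop and Glock \cite{AG}.

Section~\ref{lower} proves the lower bounds, and Section~\ref{constr} turns packings into codes. Sections~\ref{small} and~\ref{large} construct the packings for $\kappa\le3$ and $\kappa\ge4$. The latter uses an auxiliary decomposition theorem, proved in Section~\ref{decomp}.

\section{Lower Bounds}\label{lower}

A \emph{packing} is a family of subsets (\emph{blocks}) of a point set in which any two points lie together in at most one block. Blocks of size at most one may be repeated. The \emph{degree} of a point is the number of blocks containing it.

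Two words of weight $w$ are at distance at least $2w-1$ exactly when their supports share at most one coordinate and they differ there \cite{CDLL}. Take the codewords as points, and for each coordinate take as a block the set of words that are nonzero there. An $(n,2w-1,\vw)_q$-code of size $M$ is then the same as a packing with $M$ points and $n$ blocks whose incidences are colored so that
\begin{itemize}
\item[(P1)] every point has exactly $w_i$ incidences of color $i$, for each $i$;
\item[(P2)] the incidences of each block have distinct colors.
\end{itemize}

\begin{proposition}\label{lb}
For all $M$ and $\vw$, we have $n^*(M,\vw)\ge\max\{Mw_1,f(M)\}$.
\end{proposition}
\begin{proof}
Counting incidences of color $1$ gives $n\ge Mw_1$. Next, $\sum_B|B|=Mw$ and $\sum_B|B|(|B|-1)\le M(M-1)$, so
\begin{equation}\label{john}
0\le\sum_B(|B|-k)(|B|-k-1)\le k(k+1)n-M(2kw-M+1).
\end{equation}
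This settles the case $\varepsilon=0$.

Let $\varepsilon=1$. Then $M-1=kw$ and $Mw\equiv w-w^2\equiv-1\pmod{k+1}$, and we must exclude $n=(Mw+1)/(k+1)$. Put $d_B=|B|-k-1$, so that $\sum_Bd_B=-1$. The number of points that share no block with a point $x$ is $-\sum_{B\ni x}d_B$. Hence $\sum_{B\ni x}d_B\le0$, and summing over $x$ gives $\sum_Bd_B^2\le k+1$.

If some $d_B$ were positive, each of the at least $k+2$ points of $B$ would lie in a block $B'$ with $d_{B'}<0$. These blocks are distinct, which contradicts the last inequality. So one block $B_0$ has size $k$ and all others have size $k+1$. Then uncovered pairs exist, and all their points lie in $B_0$. This is impossible, since $B_0$ covers its own pairs.
\end{proof}

From now on let $r=w_1-s$ and $a=M-1-(k-1)w$. Then $1\le r\le w_1$ and $0\le a\le w$, with $a\ge1$ unless $M=1$. Also
\begin{equation}\label{ids}
w=(\lambda-1)w_1+r=\lambda r+(\lambda-1)s,\qquad \mu=(\lambda-2)w+\lambda r .
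\end{equation}
In particular, $\lambda r\le w$. If $M>\mu$, then $\kappa=\lambda$. If $M\le\mu$, then $\kappa=k+1\le\lambda$, and $a<\lambda r$ when $k+1=\lambda$.

\section{A Combinatorial Construction}\label{constr}

We use a standard consequence of the integrality of flows. If the edges of a bipartite graph have weights in $[0,1]$, then some subgraph has, at every vertex, degree equal to the floor or the ceiling of the weighted degree. The next lemma is in the spirit of Folkman and Fulkerson \cite{FF}.

\begin{lemma}\label{major}
Let $\vw^*=\comp{w_1,\dots,w_1,r}$, with $\lambda$ components. Then $n^*(M,\vw)\le n^*(M,\vw^*)$.
\end{lemma}
\begin{proof}
After padding with zeros, $\vw^*$ majorizes $\vw$. So $\vw$ arises from $\vw^*$ by repeatedly moving one unit from a component to a smaller one. It suffices to perform one such move on a colored packing.

Suppose that two colors occur $u$ and $v$ times at each point, where $u>v$. Give their incidences the weights $t$ and $1-t$, where $tu+(1-t)v=u-1$. Each point has weight $u-1$. Each block has weight at most $1$, with equality if it has both colors. Round to a subgraph, give it the first color, and give the other incidences of these two colors the second. Now (P2) still holds, and the two colors occur $u-1$ and $v+1$ times at each point.
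\end{proof}

This lemma takes the place of the refinement argument of \cite{CZ}. It also reaches compositions such as $\comp{3,2,2,2}$, which refines no three-part composition with largest component $3$.

Call a packing \emph{good} if every point has degree $w$, every block has size at most $\lambda$, and every point lies in at most $\lambda r$ blocks of size $\lambda$.

\begin{proposition}\label{color}
If there is a good packing with $M$ points and $n$ blocks, then $n^*(M,\vw)\le n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{major} we may take $\vw=\vw^*$. Give weight $1/\lambda$ to every incidence of a block of size $\lambda$. If a point lies in $b$ such blocks, give each of its other $w-b$ incidences the weight $(r-b/\lambda)/(w-b)$. This lies in $[0,1/\lambda]$ because $b\le\lambda r\le w$. Each point now has weight $r$. Each block has weight at most $1$, with equality for blocks of size $\lambda$. Round to a subgraph and give it color $\lambda$.

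There remain $(\lambda-1)w_1$ incidences at each point and at most $\lambda-1$ at each block. Split every point into $w_1$ vertices of degree $\lambda-1$. By K\"onig's theorem the resulting bipartite graph has a proper edge coloring with $\lambda-1$ colors. This gives (P1) and (P2).
\end{proof}

For $M\le\mu$, every packing with all degrees $w$, block sizes at most $k+1$, and at most $a$ blocks of size $k+1$ through each point is good, by the remarks after \eqref{ids}. In this range we put $n=f(M)$ and
\[
\theta=k(k+1)n-M(2kw-M+1).
\]
This is an even nonnegative integer, and $\theta<k(k+1)$ if $\varepsilon=0$. Since $2kw-M+1=(k+1)w-a$, we have
\begin{equation}\label{counts}
Ma-\theta=(k+1)(Mw-kn),\qquad M(w-a)+\theta=k\bigl((k+1)n-Mw\bigr).
\end{equation}
Suppose that the block sizes are $k$ and $k+1$, that all degrees are $w$, that $\theta$ points lie in $a-1$ blocks of size $k+1$, and that all other points lie in $a$ such blocks. By \eqref{counts}, such a packing has exactly $n$ blocks. We call it a \emph{target packing}.

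\section{Constructions for $\kappa\le3$}\label{small}

The following switch is the one used by Andersen, Hilton and Mendelsohn \cite{AHM}. Two points are \emph{neighbors} if they share a block.

\begin{lemma}\label{switch}
Suppose that $\deg z>\deg y$ in a packing of triples. Then there is a packing of triples in which $\deg z$ is smaller by one, $\deg y$ is larger by one, the other degrees are unchanged, and $z$ has no new neighbor.
\end{lemma}
\begin{proof}
Ignore the triple containing both $y$ and $z$, if there is one. The pairs that form a triple with $z$, and those that form a triple with $y$, are two edge-disjoint matchings, and the first is larger. So some component of their union is a path that begins and ends in the first matching. Interchange $y$ and $z$ in the triples along this path.
\end{proof}

\begin{proposition}\label{k3}
If $\kappa\le3$, then $n^*(M,\vw)\le f(M)$ for $M\le\mu$, and $n^*(M,\vw)\le Mw_1$ for $M>\mu$.
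\end{proposition}
\begin{proof}
Let $M>\mu$. If $\lambda=2$, then $M>2r$. The edges of a $2r$-regular graph on $M$ points, with $s$ singletons at each point, form a good packing with $Mw_1$ blocks. If $\lambda=3$, then \cite[Section IV]{CZ} shows, with no exceptions, that $A_4(Mw_1,2w-1,\comp{w_1,w_1,r})=M$ for all $M>\mu$. Now apply Lemma~\ref{major}.

Let $M\le\mu$. Then $k\le2$ and $\varepsilon=0$. If $k=1$, all pairs together with $w-a$ singletons at each point form a target packing.

Let $k=2$. Then $M\ge5$, $1\le a\le(M-1)/2$ and $\theta\in\{0,2,4\}$. We shall find a packing of triples in which $\theta$ points have degree $a-1$, the others have degree $a$, and the $\theta$ points have a perfect matching of uncovered pairs. Adding all uncovered pairs outside the matching as blocks then gives a target packing.

The largest packing of triples on $M$ points has $\lfloor\frac M3\lfloor\frac{M-1}2\rfloor\rfloor$ blocks, or one fewer if $M\equiv5\pmod6$ \cite{SWY}. If $M\equiv5\pmod 6$ and $2a=M-1$, then $\theta=4$. The pairs left uncovered by a largest packing form a $4$-cycle, and we are done.

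In all other cases there is a packing with $\lfloor Ma/3\rfloor$ triples. By Lemma~\ref{switch} we may assume that its degrees differ by at most one. Recall that $Ma\equiv\theta\pmod3$. If $\theta=0$, we are done. Otherwise some point $x$ has degree $a-1$, and it has a non-neighbor $z$.

If $\theta=2$, exactly one other point $y$ has degree $a-1$. If $y\ne z$, apply Lemma~\ref{switch} to $z$ and $y$. In either case $xz$ is the required matching. If $\theta=4$, then $x$ is the only point of degree $a-1$. Delete a triple $\{z,y,y'\}$ through $z$ and use the matching $xz$, $yy'$.
\end{proof}

\section{Constructions for $\kappa\ge4$}\label{large}

A graph is \emph{$K_k$-divisible} if its degrees are multiples of $k-1$ and its number of edges is a multiple of $\binom k2$. A \emph{$K_k$-decomposition} is a packing with block size $k$ that covers exactly the edges of the graph. A $K_k$-decomposition of $K_v$ is a Steiner system $S(2,k,v)$.

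\begin{theorem}\label{W}
There is an absolute constant $C_1$ such that the following holds for all $k,\Delta\ge2$ and $n\ge(k\Delta)^{C_1}$. If $H\subseteq K_n$ has maximum degree at most $\Delta$ and $K_n-H$ is $K_k$-divisible, then $K_n-H$ has a $K_k$-decomposition.
\end{theorem}

For fixed $k$ and large $n$, this is a special case of the minimum degree version of Wilson's theorem \cite{W} proved by Barber, K\"uhn, Lo and Osthus \cite{BKLO}. Their result can replace Theorem~\ref{W} below if one only wants Main Theorem~\ref{main} for $w\ge w_0(\kappa)$. The polynomial range needs the bound stated here, so we include a proof in Section~\ref{decomp}.

\subsection{Two Sparse Constructions}

\begin{lemma}\label{greedy}
Suppose that we have a list of pairs of points of $[n]$, with each point in at most $\Delta$ of them, and a graph $\Gamma$ of maximum degree at most $n/(2h)$. If $n\ge16h^3\Delta$, then each listed pair can be extended to an $h$-set so that every point lies in at most $3h\Delta$ of the sets, and each of the other pairs within a set is outside $\Gamma$ and in no other set.
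\end{lemma}
\begin{proof}
Add points one at a time, never adding a point that has already been added $2h\Delta$ times. This rule excludes at most $n/4$ points. The graph $\Gamma$ excludes at most $n/2$ points, and the other sets exclude at most $3h^3\Delta$.
\end{proof}

\begin{lemma}\label{realize}
Let $j\ge2$, $\Delta\ge1$ and $n\ge5j^3\Delta^2$. Let $H\subseteq K_n$ have maximum degree at most $\Delta$. Let $e:[n]\to\{0,\dots,\Delta\}$ have a sum that is divisible by $j$ and at least $n/2$. Then there is a packing with block size $j$ and degrees $e(x)$ that covers no edge of $H$.
\end{lemma}
\begin{proof}
Write $e(x)$ consecutive copies of each $x$, and deal the list cyclically into $\sum_xe(x)/j$ piles. This gives $j$-sets with the correct degrees. Among all such families, minimize the number of occurrences of pairs that lie in $H$ or in two sets.

Suppose that $x$ is in such a pair within a set $B$. The graph formed by $H$ and the covered pairs has maximum degree at most $j\Delta$. So at most $2j^2\Delta^2$ sets contain a point equal or adjacent to a point of $B$. There are at least $n/(2j)$ sets, so some set $B'$ contains no such point. Exchanging $x$ with a point of $B'$ lowers the count, a contradiction.
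\end{proof}

\subsection{Packings with Prescribed Degrees}

We use the Beck--Fiala theorem \cite{BF} in the following form. If real vectors $v_i$ have $\ell_1$-norm at most $t$ and $p\in[0,1]$, then there are $\epsilon_i\in\{0,1\}$ with $\|\sum_i(\epsilon_i-p)v_i\|_\infty\le2t$.

\begin{proposition}\label{mixed}
There is an absolute constant $C$ for which the following holds. Let $J\subseteq\{2,\dots,\kappa\}$ with $1\le|J|\le3$, let $M\ge\kappa^C$, and let $H_0\subseteq K_M$ have maximum degree at most $\kappa$. Suppose that functions $d_j:[M]\to\mathbb Z_{\ge0}$, $j\in J$, satisfy:
\begin{itemize}
\item[(D1)] $\sum_j(j-1)d_j(x)=M-1-\deg_{H_0}x$ for every $x$;
\item[(D2)] $\sum_xd_j(x)$ is divisible by $j$, and is either $0$ or at least $M/2$;
\item[(D3)] the values of each $d_j$ differ by at most one.
\end{itemize}
Then some packing covers exactly the pairs outside $H_0$ and has $d_j(x)$ blocks of size $j$ through each point $x$, for each $j\in J$.
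\end{proposition}
\begin{proof}
Call a quantity \emph{small} if it is at most $(\kappa\log M)^{O(1)}$, with an absolute exponent. For large $C$, small quantities are below any prescribed absolute power of $M$. The size conditions of Lemmas~\ref{greedy} and~\ref{realize} and of Theorem~\ref{W} therefore hold below.

By Theorem~\ref{W} there is $u=\kappa^{O(1)}$ such that an $S(2,j,u)$ exists for every $j\in J$. Put $\rho_j=(u-1)/(j-1)$. We shall use blocks of size $u$ with labels in $J$. At the end, a block with label $j$ is replaced by an $S(2,j,u)$, which contributes $\rho_j$ blocks at each of its points.

Let $R=O(u\log^2M)$ be the integer error bound of Step 3, and put $h=u^2+1$. Call $j$ \emph{major} if $\min d_j>48uhR$. By (D1) and (D3) we can fix a major $j_0$ with $\min d_{j_0}\ge M/(4\kappa)$.

\emph{Step 1: switchers.} A \emph{switcher from $x$ to $y$} consists of the rows and the columns of a $u\times u$ array of points, whose corner is read as $x$ in its row and as $y$ in its column. Label the rows $j$ and the columns $j_0$. Interchanging these labels lowers the number of blocks labeled $j$ by one at $x$, raises it by one at $y$, and changes it nowhere else.

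For every major $j\ne j_0$ and all $x,y$ with $|x-y|=1$, place $R$ such switchers from $x$ to $y$. By Lemma~\ref{greedy} they can be made edge-disjoint from each other and from $H_0$. The number $c_j(x)$ of their blocks through $x$ with label $j$ is then at most $48hR$.

\emph{Step 2: residues.} For major $j$, let $D_j\ge0$ be the largest multiple of $u$ for which
\[
e_j(x)=d_j(x)-\rho_j\bigl(c_j(x)+D_j\bigr)
\]
is positive for all $x$. For the other $j$, put $D_j=0$ and $e_j=d_j$. Each $e_j$ is small, by (D3). Its sum is divisible by $j$, since $u$ divides both $\sum_xc_j(x)$ and $D_j$, and $j$ divides $\rho_ju$. By Lemma~\ref{realize} we can add, for each $j$ in turn, blocks of size $j$ with degrees $e_j$ that use only new pairs.

Let $H$ consist of $H_0$ and the pairs covered so far. Its maximum degree is small. By (D1), $K_M-H$ is regular of degree $(u-1)D$, where $D=\sum_jD_j$. As $u\mid D$, Theorem~\ref{W} gives a $K_u$-decomposition $\mathcal D$ of $K_M-H$. Every point has degree $D$ in $\mathcal D$.

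\emph{Step 3: labeling $\mathcal D$.} To each block $B$ assign the vector $(|B\cap I|)_I$, where $I$ runs over the dyadic intervals of $[M]$, including $[M]$ itself. Its $\ell_1$-norm is $O(u\log M)$. For a major $j\ne j_0$, select blocks by the Beck--Fiala theorem with $p=D_j/D$. Add or remove $O(\log M)$ blocks so that exactly $MD_j/u$ are selected, and label them $j$.

Let $z_j(x)$ be the number of selected blocks through $x$, minus $D_j$, and put $Z_j(x)=\sum_{y\le x}z_j(y)$. Every initial interval is a disjoint union of $O(\log M)$ dyadic intervals. Hence $Z_j(x)=O(u\log^2M)$, and $Z_j(M)=0$. If there is a second major $j'\ne j_0$, repeat this on the unlabeled blocks with $p=D_{j'}/(D-D_j)$. The errors of the two rounds add, so a bound $R=O(u\log^2M)$ holds for both. Label all remaining blocks $j_0$.

\emph{Step 4: correction.} For every major $j\ne j_0$ and every $x<M$, interchange the labels in $|Z_j(x)|$ of the switchers for $j$. Use switchers from $x$ to $x+1$ if $Z_j(x)>0$, and from $x+1$ to $x$ otherwise. Now each $x$ lies in exactly $c_j(x)+D_j$ blocks labeled $j$. The same follows for $j_0$ by subtraction. Replacing the labeled blocks by Steiner systems completes the proof.
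\end{proof}

\subsection{The Required Packings}

\begin{proposition}\label{k4}
If $\kappa\ge4$ and $w\ge\kappa^C$, then $n^*(M,\vw)\le f(M)$ for $M\le\mu$, and $n^*(M,\vw)\le Mw_1$ for $M>\mu$.
\end{proposition}
\begin{proof}
Here $k\ge3$, so $M>w\ge\kappa^C$. We construct a good packing by Proposition~\ref{mixed} and then apply Proposition~\ref{color}.

Let $M>\mu$. Take $H_0$ empty, and take the constant functions
\[
d_\lambda=\lambda r,\qquad d_{\lambda-1}=(\lambda-1)s,\qquad d_2=M-1-\mu .
\]
Condition (D1) follows from \eqref{ids}, and (D2) holds because $\mu$ is even. Discard the blocks of size two. What remains is a good packing with $Mr+Ms=Mw_1$ blocks.

Let $M\le\mu$ and $a<w$. Then $\varepsilon=0$. Let $H_0$ be a matching on a set $S$ of $\theta$ points, and take $d_{k+1}=a-1_S$ and $d_k=w-a+1_S$, where $1_S$ is the indicator function of $S$. Condition (D1) is immediate. Condition (D2) follows from \eqref{counts} and $\theta<k(k+1)$. We obtain a target packing.

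Let $M\le\mu$ and $a=w$. Then $\theta=bk$, where $b=(k+1)f(M)-Mw$. By the definition of $\varepsilon$, we have $0\le b\le k+2$ and $b\ne1$. Choose $b$ disjoint $k$-sets, with union $S$. As $b\ne1$ and $bk$ is even, $S$ has a perfect matching with no edge inside one of these sets. Let $H_0$ consist of this matching and the pairs inside the $b$ sets. Apply Proposition~\ref{mixed} with $J=\{k+1\}$ and $d_{k+1}=w-1_S$, again using \eqref{counts}. Adding the $b$ sets as blocks gives a target packing.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
The formula for $n^*$ follows from Propositions~\ref{lb}, \ref{k3} and~\ref{k4}. If $\lambda\le3$ or $w\ge\lambda^C$, it applies to every $M$. So the Johnson bound is attained for all $n\ge(\mu+1)w_1$. For $M=\mu$ we have $k=\lambda-1$ and $a=\lambda r-1<w$, whence
\[
f(\mu)=\mu w_1+\Bigl\lceil\frac{\mu}{\lambda(\lambda-1)}\Bigr\rceil=(\mu+1)w_1-\Bigl\lfloor\frac{2s}{\lambda}\Bigr\rfloor>\mu w_1 .
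\]
For $\mu w_1\le n<(\mu+1)w_1$, the Johnson bound is attained exactly when $n\ge f(\mu)$. Hence $N_{ccc}(\vw)=f(\mu)$.
\end{proof}

\section{Proof of Theorem~\ref{W}}\label{decomp}

The letters in this section are independent of the code parameters. The case $k=2$ is trivial, so let $k\ge3$. All constants in $O(\cdot)$ are absolute. We write $K_{g\times m}$ for the complete $g$-partite graph with parts (\emph{groups}) of size $m$. A \emph{transversal design} $TD(g,m)$ is a $K_g$-decomposition of it. We use the following facts.
\begin{itemize}
\item There is an integer $c_0\ge1$ such that a $TD(k,t)$ exists for all $t\ge k^{c_0}$ \cite{CES}.
\item The least prime congruent to $1$ modulo $t$ is at most $t^{O(1)}$ (Linnik). For some $\gamma<1$ and all large $x$, there is a prime in $[x,x+x^\gamma]$ (Hoheisel). See \cite{IK}.
\item The local lemma \cite{AS}: bad events can all be avoided if, for each of them, its probability and those of its neighbors in a dependency graph sum to at most $1/4$.
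\end{itemize}

The plan of using absorbers built from grid-like transformers comes from \cite{BKLO}, and that of placing them in an algebraic template comes from Keevash \cite{K}. Trading inside subdesigns was used by Donovan and Yaz{\i}c{\i} \cite{DY} to embed pairs of orthogonal partial Latin squares in polynomial order.

\subsection{Approximate Decompositions}

\begin{lemma}\label{spread}
Let $H$ be a graph of maximum degree at most $D$ on the points of a $TD(g,N)$. After permuting the points of the design within its groups, every point lies in $O(g^2(D+\log gN))$ blocks that contain an edge of $H$.
\end{lemma}
\begin{proof}
Use independent uniform permutations. Fix a point $x$ and two groups not containing it. The blocks through $x$ give a uniformly random perfect matching between these groups. It contains at least $t$ edges of $H$ with probability at most $\binom NtD^t(N-t)!/N!=D^t/t!$. For $t=\lceil6D+4\log gN\rceil$ this is at most $2^{-t}\le(gN)^{-4}$. Take a union bound over at most $g^3N$ choices. Edges of $H$ at $x$ account for at most $D$ further blocks.
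\end{proof}

\begin{lemma}\label{near}
Let $H\subseteq K_n$ have maximum degree at most $D$, where $n\ge2$ and $D\ge1$. Some packing with block size $k$ avoids $H$ and leaves at most $(kD\log n)^{O(1)}$ pairs uncovered at each point.
\end{lemma}
\begin{proof}
If $n\le k^{c_0+1}$, use no blocks. Otherwise add fewer than $k$ dummy points and form $k$ groups of equal size. Take a transversal design as in Lemma~\ref{spread}, and discard the blocks that contain an edge of $H$ or a dummy point. Repeat inside each group. There are $O(\log n)$ levels, and each leaves $O(k^3(D+\log n))$ pairs uncovered at a point.
\end{proof}

\subsection{Absorbers}

\begin{lemma}\label{absorb}
Let $L$ be a graph with a proper vertex coloring and maximum degree at most $D$. Suppose that either
\begin{itemize}
\item[(i)] the colors are $[g]$ with $g=k$, and each vertex has equally many neighbors of each of the other colors; or
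\item[(ii)] $L$ is $K_k$-divisible and $g\ge2k$.
\end{itemize}
Then there is a graph $A$, on $V(L)$ and some new vertices with colors in $[g]$, such that:
\begin{itemize}
\item $A$ is properly colored, and $V(L)$ is independent in $A$;
\item no new vertex has two neighbors of the same color in $V(L)$;
\item $A$ has maximum degree at most $k^{O(1)}D$ and at most $k^{O(1)}|E(L)|$ edges;
\item both $A$ and $A\cup L$ have $K_k$-decompositions.
\end{itemize}
\end{lemma}
\begin{proof}
We treat graphs as formal sums of edges, and write $\partial\cP$ for the sum of the cliques in a family $\cP$.

List each vertex $x$ of $L$ exactly $\deg x/(k-1)$ times. The list splits into batches $x_1,\dots,x_k$. In case (i) we can arrange that $x_i$ has color $i$, since the number of entries of color $i$ equals the number of edges between colors $i$ and $j$ for every $j\ne i$. For each batch take a $k\times(k-1)$ array of new vertices. Put row $i$ together with $x_i$ into $\cP$, and put the columns into $\cN$. In case (i), give cell $(i,c)$ the color $i+c$ modulo $k$.

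The signed graph $Z=L+\partial\cN-\partial\cP$ has coefficients $\pm1$, and each vertex meets equally many positive and negative edges. In case (i) this holds separately for each pair of colors. So $Z$ splits into closed trails with alternating signs, and in case (i) each trail uses only two colors.

Consider such a trail $\sum_i(-1)^iv_iv_{i+1}$, with $i\in\mathbb Z_{2\ell}$ and $\ell\ge2$. Take new vertices $u_0,\dots,u_{2\ell-1}$, and write $[x,y,x',y']=xy-yx'+x'y'-y'x$. The trail equals
\[
\sum_{i=0}^{2\ell-1}(-1)^i[v_i,v_{i+1},u_{i+1},u_i]-\sum_{i=0}^{\ell-2}(-1)^i[u_i,u_{i+1},u_{2\ell-2-i},u_{2\ell-1-i}] .
\]
Thus $Z$ is a sum of signed $4$-cycles. Each edge of $Z$ occurs in one of them, and each new edge occurs in two, with opposite signs. In case (i) give $u_i$ the color of $v_{i+1}$, so that every $4$-cycle alternates between two colors.

Consider one $4$-cycle, with negative edges $xy,x'y'$ and positive edges $xy',x'y$. Take a $(k-1)\times(k-1)$ grid of new vertices whose corner is read as $x$ in its row and as $x'$ in its column. Put into $\cS^-$ each row together with $y$, and each column together with $y'$. Put into $\cS^+$ each row together with $y'$, and each column together with $y$. These cliques contribute exactly the $4$-cycle to $\partial\cS^+-\partial\cS^-$. In case (i), color the grid by a Latin square on the colors other than that of $y$, with the color of $x$ in the corner.

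Let $A=\partial(\cN\cup\cS^-)$. Since $\partial\cS^+-\partial\cS^-=Z$, we have $A+L=\partial(\cP\cup\cS^+)$. The edges of $A$ are the edges at new grid vertices, the edges of $\partial\cN$, and the negative edges of the $4$-cycles. None is repeated and none lies inside $V(L)$. A new vertex has two neighbors in $V(L)$ only if it is a grid vertex and they are the ends of an edge of $L$. The bounds on the degrees and on the size follow directly from the construction.

In case (ii), color greedily the array vertices, then the $u_i$, then the grid vertices. Each has at most $2k-2$ neighbors already colored.
\end{proof}

\subsection{Embedding in a Transversal Design}

Let $p\ge g\ge3$ with $p$ prime. Put $V=\bF_p^{16}$ and $N=p^{16}$, and fix distinct $a_1,\dots,a_g\in\bF_p$. The blocks
\[
B(\xi,\eta)=\{(i,\xi+a_i\eta):i\in[g]\},\qquad\xi,\eta\in V,
\]
form a $TD(g,N)$ on $[g]\times V$, which we denote by $\T$. The point $(i,v)$ has color $i$.

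\begin{lemma}\label{embed}
Let $\A$ be a packing on a set colored by $[g]$, in which every block has one point of each color. Suppose that some of its points, called roots, are points of $[g]\times V$, and that each block has at most one root. Let $\F\subseteq\T$. Suppose that $\A$ and $\F$ have maximum degree at most $D$, that $|\A|\le DN$, and that $p\ge8D$.

Then there are a color-preserving map $\varphi$ into $[g]\times V$ that fixes the roots, and a $TD(g,N)$ with the same groups as $\T$, in which the members of $\F$ and the sets $\varphi(Q)$, $Q\in\A$, are distinct blocks.
\end{lemma}
\begin{proof}
Let $V^*$ be an $\bF_p$-space whose basis consists of the points of $\A$ and three further symbols $\xi_Q,\eta_Q,\upsilon_Q$ for each $Q\in\A$. Identify a point $z$ of color $i$ with $(i,z)$, and define blocks $B(\cdot,\cdot)$ over $V^*$ as above.

\emph{A formal trade.} Fix $Q=\{z_1,\dots,z_g\}$, where $z_i$ has color $i$, and drop the subscript $Q$. Put $\delta_i=z_i-\xi-a_i\eta-a_i^2\upsilon$. The vectors $\upsilon,\delta_1,\dots,\delta_g$ are independent. Let $U$ be their span.

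For $s,t\in\bF_p$, the set $I_{st}=\{i:s+a_it=a_i^2\}$ has at most two elements. Let $W_{st}$ be the span of the $\delta_i$ with $i\in I_{st}$, and put
\[
\T_{st}=\{B(\xi+s\upsilon+\alpha,\ \eta+t\upsilon+\beta):\alpha,\beta\in W_{st}\} .
\]
These families are disjoint. Their union $\T_Q$ has at most $p^6$ blocks.

Let $B'_{st}$ be obtained from $B(\xi+s\upsilon,\eta+t\upsilon)$ by adding $\delta_i$ to its $i$th point for each $i\in I_{st}$. This turns that point into $z_i$. Each $\T_{st}$ is a transversal design whose point set contains $B'_{st}$. By permuting points within its groups, we may replace it by one that has $B'_{st}$ as a block. The blocks $B'_{st}$ in turn form a $TD(g,p)$ whose point set contains $Q$, and we may replace this by one that has $Q$ as a block. Hence the graph covered by $\T_Q$ has a $K_g$-decomposition containing $Q$.

\emph{Random specialization.} Let $\varphi:V^*\to V$ be the linear map that sends each root to its own coordinate in $V$, and the other basis elements to independent uniform vectors. It maps every $B\in\T_Q$ to a block of $\T$. It suffices to show that, with positive probability, all these images are distinct and outside $\F$, since the decompositions above then carry over to $\T$. We need two facts.

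(a) \emph{For $B\in\T_Q$, the block $\varphi(B)$ is uniform on $\T$, or uniform on the $N$ blocks through the root of $Q$.} Let $z_i$ be the root of $Q$, or any point of $Q$ if it has no root. Given $\varphi(z_i)$, the images of $\eta,\upsilon,\delta_1,\dots,\delta_g$ are independent and uniform. The $i$th point of $B$ lies in $z_i+U$, and the second parameter of $B$ lies in $\eta+U$. So the image of the second parameter is uniform and independent of the image of the $i$th point. The latter is either uniform or always equal to $\varphi(z_i)$. This proves (a).

(b) \emph{If $B\in\T_Q$, $B'\in\T_{Q'}$ and $(Q,B)\ne(Q',B')$, then $\varphi(B)=\varphi(B')$ has probability at most $1/N$.} If $Q=Q'$, the parameters of $B$ and $B'$ differ by a nonzero element of $U^2$, and the claim follows. If $Q$ and $Q'$ share no non-root point, the two images are independent and (a) applies.

Suppose that $Q\ne Q'$ share a non-root point $z$. If $B$ involves a basis element other than $z$ and the root of $Q$, that element is random and does not occur in $B'$, and the claim follows. The same holds with $B$ and $B'$ interchanged. Now the parameters of $B$ are congruent to $(\xi,\eta)$ modulo $U$. So are those of the block through any two points $z_i,z_j$ of $Q$, and $z_i,z_j$ are independent modulo $U$. In the remaining case, therefore, $Q$ has a root $x$, and $B$ is the block through $z$ and $x$. Likewise $B'$ is the block through $z$ and the root $x'$ of $Q'$, and $x'\ne x$ because $\A$ is a packing. Equality then requires $\varphi(z)$ to lie in a block through $x$ and $x'$, which has probability at most $1/N$. This proves (b).

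The bad events are $\varphi(B)\in\F$ and $\varphi(B)=\varphi(B')$. Fix $Q$ and $B\in\T_Q$. By (a), the first event has probability at most $D/N$. By (b), the at most $gD$ blocks $Q'$ that meet $Q$ contribute at most $gDp^6/N$. For the blocks $Q'$ disjoint from $Q$, condition on $\varphi(B)$ and use (a). At most $gD$ of them have a root in $\varphi(B)$, so they contribute at most $p^6(|\A|/N^2+gD/N)$.

The bad events involving $Q$ thus have total probability at most $4gDp^{12}/N\le4D/p^3$. An event involves at most two blocks of $\A$, and these meet at most $2gD$ blocks. It is independent of all events involving none of the latter. As $2gD\cdot4D/p^3\le1/8$, the local lemma applies.
\end{proof}

\subsection{Exact Decompositions}

\begin{proposition}\label{seed}
There is an $S(2,k,v)$ with $3k\le v\le k^{O(1)}$.
\end{proposition}
\begin{proof}
Let $t=2k^{c_0}(k-1)$. Choose a prime $p=k^{O(1)}$ with $p\equiv1\pmod{tk^{c}}$, where $c$ is a large absolute constant. Here \emph{small} means at most $(k\log p)^{O(1)}$, with an exponent independent of $c$. Small quantities are then at most $p/8$. We construct the system on $[k]\times V$.

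Split $V$ into a point $\infty$ and cells of size $t$. Apply Lemma~\ref{near} to the set of cells, and replace each block by a $TD(k,t)$ on its cells. Split each cell into $(k-1)\times k$ arrays. Add their rows as blocks, and add each column together with $\infty$. All pairs at $\infty$ are now covered, and every other point has even degree.

Since $N\equiv1\pmod{2(k-1)}$, the graph $L_0$ of uncovered pairs has small degrees, all divisible by $2(k-1)$. Only $\infty$ is isolated in $L_0$. Split its vertices to make it $2(k-1)$-regular, and apply Petersen's $2$-factor theorem. This partitions $L_0$ into $k-1$ graphs with identical degrees, each having $T\ge k$ edges. Copy this structure into every group $\{i\}\times V$, and name the $k-1$ graphs there $L_{ij}$, $j\in[k]\setminus\{i\}$.

For each pair $i<j$, index the edges $e_\tau$ of $L_{ij}$ and $e'_\tau$ of $L_{ji}$ by $\tau\in\mathbb Z_T$. Take new points $y_{\tau,l}$ of color $l$, for $l\in[k]\setminus\{i,j\}$, and form the cliques
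\[
e_\tau\cup\{y_{\tau,l}:l\ne i,j\},\qquad e'_\tau\cup\{y_{\tau+l,l}:l\ne i,j\}.
\]
All these cliques are edge-disjoint, since $T\ge k$. Let $L$ consist of their edges other than the $e_\tau$ and $e'_\tau$. A new point has two neighbors in $L$ of each other color. A point $(i,x)$ has $\frac{k-2}{k-1}\deg_{L_0}x$ neighbors of each other color. So Lemma~\ref{absorb}(i) gives a graph $A$.

Take the points of $[k]\times V$ as roots. No two of them are adjacent in $A\cup L$. Hence Lemma~\ref{embed}, with $g=k$ and $\F=\emptyset$, places a $K_k$-decomposition of $A\cup L$ in a $TD(k,N)$. Replace its image by the images of a $K_k$-decomposition of $A$ and of the cliques above. This covers the same pairs as before, and also the copies of $L_0$. With the blocks inside the groups we obtain an $S(2,k,kN)$.
\end{proof}

Let $P(n,\Delta)$ be the assertion that $K_n-H$ has a $K_k$-decomposition whenever it is $K_k$-divisible and $H$ has maximum degree at most $\Delta$.

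\begin{proposition}\label{template}
There is an absolute constant $c_1$ for which the following holds. Let $g\ge3k$, let $p\ge(gm\Delta)^{c_1}$ be prime, and let $0\le h\le N=p^{16}$. Suppose that $K_{g\times m}$ has a $K_k$-decomposition, and that $K_{(g+1)\times m}$ has one if $h>0$. Then $P(m(gN+h),\Delta)$ holds.
\end{proposition}
\begin{proof}
Now \emph{small} means at most $(gm\Delta\log p)^{O(1)}$, which is at most $p/8$ for large $c_1$. Split the $n=m(gN+h)$ points into cells of size $m$. Index these by $[g]\times V$ and by $h$ elements of $\{g+1\}\times V$. The remaining indices get empty cells. Color each point by the first coordinate of its index.

For a set $B$ of $g+1$ indices, one of each color, let $K(B)$ be the complete multipartite graph on its nonempty cells. It has a $K_k$-decomposition. By symmetry, this may be chosen to contain any given $K_k$ of $K(B)$.

Apply Lemma~\ref{near} inside each color class. Then use Lemma~\ref{greedy} to extend each uncovered monochromatic pair outside $H$ to a block of size $k$. Here $\Gamma$ consists of $H$ and all monochromatic pairs, and has maximum degree at most $n/g+\Delta\le n/(2k)$. All monochromatic pairs outside $H$ are now covered. Let $H'$ be the graph of bichromatic pairs that lie in $H$ or have been covered. Its maximum degree is small.

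Let $\T$ be the design defined before Lemma~\ref{embed}, with $g+1$ groups. Let $\F$ be the set of $B\in\T$ for which $K(B)$ contains an edge of $H'$. By Lemma~\ref{spread} we may reindex the cells within each color so that $\F$ has small maximum degree. Put
\[
L=\bigcup_{B\in\F}K(B)-H' .
\]
This graph is properly colored and has small maximum degree. It is $K_k$-divisible, because the rest of $K_n-H$ is an edge-disjoint union of copies of $K_k$.

Take $A$ from Lemma~\ref{absorb}(ii), with new vertices colored by $[g]$, and fix a $K_k$-decomposition $\A_0$ of $A$. In its blocks, replace each vertex of $L$ by the index of its cell, which we take as a root. The result is still a packing, since no new vertex has two neighbors in one cell. Extend each block by private new points so that it has all $g+1$ colors. Lemma~\ref{embed} gives a map $\varphi$ and a design $\T'\supseteq\F$.

Send each new vertex $y$ of $A$ to a point of the nonempty cell $\varphi(y)$, and fix $V(L)$. The blocks of $\A_0$ are sent to copies of $K_k$ in distinct graphs $K(B)$ with $B\in\T'\setminus\F$. Decompose all the graphs $K(B)$, $B\in\T'\setminus\F$, so that these copies are blocks. Only the edges of $L$ remain uncovered. Finally, replace the image of $\A_0$ by the image of a $K_k$-decomposition of $A\cup L$.
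\end{proof}

\begin{proof}[Proof of Theorem~\ref{W}]
We first note that
\begin{equation}\label{add}
P(n,\Delta+ik)\ \Longrightarrow\ P(n+i,\Delta)\qquad\text{if } n\ge6k^3(\Delta+ik)^2 .
\end{equation}
Indeed, the neighborhood of a point $x$ in $K_{n+i}-H$ has size divisible by $k-1$. Lemma~\ref{realize}, with $e=1$, partitions it into $(k-1)$-sets containing no edge of $H$. Join these sets to $x$ as blocks, add their pairs to $H$, and delete $x$. Divisibility is preserved, and the maximum degree of $H$ grows by at most $k$. Repeating this $i$ times proves \eqref{add}.

Let $v$ be as in Proposition~\ref{seed}, and put $m=k(k-1)$. Apply Proposition~\ref{template} to $K_v=K_{v\times1}$ with $h=0$. For a suitable prime $p_0=k^{O(1)}$, it gives $P(vp_0^{16},m+2mk)$. Let $g=\lceil vp_0^{16}/m\rceil$, so that $3k\le g\le k^{O(1)}$. By \eqref{add}, both $P(gm,m)$ and $P((g+1)m,m)$ hold. The graphs $K_{g\times m}$ and $K_{(g+1)\times m}$ are $K_k$-divisible, so both have $K_k$-decompositions.

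Now let $n\ge(k\Delta)^{C_1}$ with $C_1$ large, and write $n=mn'+i$ with $0\le i<m$. By Hoheisel's theorem there is a prime $p$ with $gp^{16}\le n'\le(g+1)p^{16}$. It satisfies $p\ge(gm(\Delta+mk))^{c_1}$. Proposition~\ref{template} gives $P(mn',\Delta+mk)$, and \eqref{add} gives $P(n,\Delta)$.
\end{proof}

\section{Conclusion}\label{concl}

We have determined $A_q(n,2w-1,\vw)$ at every length, and with it $N_{ccc}(\vw)$, whenever $\lambda\le3$ or $w\ge\lambda^C$. The constant $C$ has not been computed or optimized.

Equality in \eqref{cz} does not hold for all compositions. Suppose that $s=0$ and that equality holds. Then there is a code of size $\mu+1$ and length $(\mu+1)w_1$. Both inequalities in \eqref{john} are tight for this code, and its average block size is $\lambda$. So its packing is an $S(2,\lambda,\lambda(\lambda-1)w_1+1)$. For $\vw=\comp{1,\dots,1}$ this is a projective plane of order $w-1$. By the Bruck--Ryser theorem \cite{BR}, \eqref{cz} is therefore strict for infinitely many compositions, including $\comp{1,1,1,1,1,1,1}$. The range $\lambda\ge4$, $w<\lambda^C$ is left open, and a full answer there would have to deal with Steiner systems of the smallest orders.

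\end{document}
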